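\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Determinant Maps of Maximal Rank]{Kernel Bundles, Curves in Grassmannians and Determinant Maps of Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general vector bundle $E$ of rank $n$ on a general curve, the determinant map $\bigwedge^nH^0(E)\to H^0(\det E)$ is injective or surjective, whatever the rank, degree and genus. This answers a question of Teixidor i Bigas. The proof rests on a degeneration of kernel bundles, which also shows that the multiplication map of two general bundles has maximal rank, apart from an explicit range of slopes in genus two.
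\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g\ge2$ and let $E$ be a general stable bundle of rank $n$ and degree $d$ on $C$. Exterior multiplication of sections gives the determinant map
\[\psi:{\textstyle\bigwedge^n}H^0(E)\to H^0(\det E).\]
If $E$ is globally generated, it maps $C$ to a Grassmannian, and the rank of $\psi$ determines the dimension of the span of $C$ in the Pl\"ucker embedding. Teixidor i Bigas \cite{T} studied the injectivity of $\psi$ in the degrees $ng+1$ and $ng+2$ and proved its surjectivity for $d\ge2ng+1$. She asked whether $\psi$ always has maximal rank, meaning that it is injective or surjective. Brivio and Verra \cite[Theorem 6.1]{BV} later proved injectivity for $d=n(g-1+a)$, with $n$ and $a\ge3$ fixed, on a general curve of sufficiently large genus. This is the step on which their theorem on the generic injectivity of the theta map depends.

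We prove that on a general curve $\psi$ has maximal rank for all $g$, $n$ and $d$, and that so does its restriction to $\bigwedge^nV$ for a general subspace $V\subset H^0(E)$. An assumption on the curve is unavoidable, since the statement fails on hyperelliptic curves of large genus.

The same question arises for the map $H^0(E)\otimes H^0(F)\to H^0(E\otimes F)$ attached to two general bundles. Butler \cite{Bu} proved that it is surjective for semistable bundles of slopes $\mu(E)\ge2g$ and $\mu(F)>2g$, and Ballico \cite{Ba} studied its injectivity. For line bundles, maximal rank follows from Larson's theorem on restricted tangent bundles \cite{L}. We show that on a general curve of genus $g\ge3$ the map has maximal rank for all ranks and degrees. For slopes greater than $g$ it is thus surjective exactly when $(\mu(E)-g)(\mu(F)-g)\ge g$. In genus two there are exceptions, and we determine all of them.

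Both results come from a degeneration to the union of a rational curve and an elliptic curve, with the kernel of the evaluation map semistable on each. This strategy is due to Farkas and Larson \cite{FL}, who carried it out for linear series of rank one. To obtain the elliptic component in higher rank we smooth a polygon of lines in the Grassmannian, and we check semistability on a cyclic cover of the polygon. The determinant map is then handled by induction on the number of sections, in the manner of the maximal rank theorems of Hirschowitz \cite{H} and Ballico and Ellia \cite{BE} for curves in projective space.

Section 2 contains the theorem on kernel bundles and an interpolation statement proved on the same reducible curve. Section 3 treats the determinant map. In Section 4 we deduce the two results described above and give examples showing that their hypotheses are needed.

We work over $\CC$. Curves are connected, projective and at worst nodal, and genus means arithmetic genus. A bundle has \emph{natural cohomology} if $h^0h^1=0$, and is \emph{acyclic} if $h^0=h^1=0$. We use the following standard facts about smooth curves. A general bundle has natural cohomology. Tensor products of semistable bundles are semistable. In genus one, semistable bundles exist in every rank and degree, and they have natural cohomology after a general twist of degree zero \cite{A}.

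\section{The General Theorem}

\begin{definition}
A \emph{system of type} $(g,n,d,N)$ is a triple $(C,E,\sigma)$, where $C$ is a curve of genus $g$, $E$ is a vector bundle of rank $n$ and total degree $d$ with $H^1(E)=0$, and $\sigma$ is a linear map from $V=\CC^N$ to $H^0(E)$. The system is \emph{generated} if $V\otimes\OO_C\to E$ is surjective. The kernel $S$ of this map is then its \emph{kernel bundle}. The type is \emph{admissible} if $N\ge n\ge1$ and $d\ge N+n(g-1)$.
\end{definition}

The last inequality says that $h^0(E)\ge N$. The next lemma gives a meaning to the words ``general system'', and allows us to verify an open condition on a single system whose curve may be reducible.

\begin{lemma}\label{irr}
The systems of a given type, if there are any, form a smooth irreducible algebraic stack in which those with $C$ smooth are dense. This remains true if we add to the data a second bundle of given rank and degree, or distinct smooth points $y_1,\dots,y_h$ and surjections $E|_{y_i}\to\CC^k$.
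\end{lemma}
\begin{proof}
The stack of nodal curves of genus $g$ is smooth, and the smooth curves form a dense irreducible open substack \cite{DM}. The stack of bundles is smooth over it because $H^2$ vanishes on a curve, and its fibers over smooth curves are irreducible. The condition $H^1(E)=0$ is open, and where it holds the maps $\sigma$ form a vector bundle. The additional data are again smooth over the preceding ones, with irreducible fibers when $C$ is smooth.
\end{proof}

\begin{theorem}\label{main}
Let $(g,n,d,N)$ be admissible, with $g\ge1$, $N>n$ and $d\ge2N-n$. Then a general system of this type is generated, and $S\otimes F$ has natural cohomology for a general bundle $F$ of any given rank and degree.
\end{theorem}

Put $m=N-n$ and $\ell=d-m$. The hypotheses say that $m\ge1$, $\ell\ge ng$ and $\ell\ge N$. We construct a system on a curve with two components, beginning with the rational one.

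For $1\le r\le n$ let $N_r$ be the number of integers in $[1,N]$ congruent to $r$ modulo $n$. On $P=\PP^1$ let $E_P=\bigoplus_r\OO(N_r-1)$, and identify $V$ with $H^0(E_P)$. This is a generated system of degree $m$. Its kernel bundle is acyclic, hence isomorphic to $\OO(-1)^m$. Choose distinct points $z_1,\dots,z_g\in P$ and let $W_i\subset V^*$ be the dual of the fiber $E_P|_{z_i}$.

\begin{lemma}\label{vectors}
There are vectors $w_1,\dots,w_\ell\in V^*$, any $N$ of which are linearly independent, such that $w_{(i-1)n+1},\dots,w_{in}$ is a basis of $W_i$ for $1\le i\le g$.
\end{lemma}
\begin{proof}
Take $w_a$ general in $W_i$ for $(i-1)n<a\le in$, and general in $V^*$ for $a>gn$. It suffices to show that any set of at most $N$ indices in $[1,gn]$ gives independent vectors for some such choice. List these indices in increasing order and label them $1,2,\dots,n,1,2,\dots$ cyclically. If $a$ belongs to $W_i$ and has label $r$, let $w_a$ be evaluation at $z_i$ on the $r$th summand of $E_P$. Indices belonging to the same $W_i$ receive different labels, and the label $r$ is used at most $N_r$ times. So sections of $\OO(N_r-1)$ are evaluated at no more than $N_r$ points, all distinct, and the functionals are independent.
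\end{proof}

Read the indices of the $w_a$ modulo $\ell$. For $r\ge1$ let $Z_r$ be a cycle of projective lines $A_a$, $B_a$, $a\in\ZZ/r\ell$, in which $B_a$ joins $A_a$ to $A_{a+1}$. Then $Z=Z_1$ has genus one and $Z_r$ is a connected \'etale cover of $Z$. Define a subbundle $E_Z^*\subset V^*\otimes\OO_Z$ by giving its fibers:
\begin{align*}
&\langle w_{a+1},\dots,w_{a+n}\rangle&&\text{at every point of }A_a,\\
&\langle t_0w_{a+1}+t_1w_{a+n+1},\,w_{a+2},\dots,w_{a+n}\rangle&&\text{at }(t_0:t_1)\in B_a.
\end{align*}
Here $B_a$ meets $A_a$ at $(1:0)$ and $A_{a+1}$ at $(0:1)$. The dual $E_Z$ is a quotient of $V\otimes\OO_Z$ of rank $n$ and degree $\ell$. Let $S_Z$ be the kernel. We use the same letters for the pullbacks to $Z_r$. Choose a smooth point $x_i$ of $Z$ on $A_{(i-1)n}$ for $1\le i\le g$, and put $X=x_1+\dots+x_g$. The fibers $E_Z|_{x_i}$ and $E_P|_{z_i}$ are the same quotient of $V$.

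\begin{lemma}\label{polygon}
$\mathrm{(a)}$ $H^1(Z,E_Z(-X))=0$.

$\mathrm{(b)}$ There is a line bundle $L$ on $Z_n$ such that $E_Z\otimes L$ is acyclic.

$\mathrm{(c)}$ There is a line bundle $L'$ on $Z_m$ such that $S_Z\otimes L'$ is acyclic.
\end{lemma}
\begin{proof}
A section of $E_Z$ on $A_a$ is given by arbitrary values on $w_{a+1},\dots,w_{a+n}$. A section on $B_a$ is given by arbitrary values on $w_{a+1},\dots,w_{a+n+1}$. Two such sections agree at a node if and only if they assign the same values to the common indices. The components involving a given index form a connected chain. Hence $H^0(Z_r,E_Z)=\CC^{r\ell}$, with one coordinate for each index, and $H^1(Z_r,E_Z)=0$ by Riemann--Roch.

Restriction to $X$ is the projection onto the first $gn$ coordinates. It is surjective, which gives (a). For (b), let $L$ be the ideal sheaf of a set consisting of one smooth point on each $A_a$ with $n\mid a$. Restriction of $H^0(Z_n,E_Z)$ to this set is bijective.

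For (c), let $L'$ have degree one on each $A_a$ with $m\mid a$, and degree zero on the other components. Those other components form disjoint chains
\[T_a=B_a\cup A_{a+1}\cup\dots\cup B_{a+m-1},\qquad m\mid a,\]
on which $L'$ is trivial. The map $V\to H^0(T_a,E_Z)=\CC^N$ has coordinates $w_{a+1},\dots,w_{a+N}$, so it is bijective by Lemma \ref{vectors}. Since $H^1(\OO_{T_a})=0$, the bundle $S_Z|_{T_a}$ is acyclic. As $S_Z$ is trivial on $A_a$, we have an exact sequence
\[0\to\bigoplus_{m\mid a}\OO_{A_a}(-1)^m\to S_Z\otimes L'\to\bigoplus_{m\mid a}S_Z|_{T_a}\to0,\]
and (c) follows.
\end{proof}

\begin{lemma}\label{model}
Under the hypotheses of Theorem \ref{main} there is a generated system of type $(g,n,d,N)$ on a curve $P\cup J$, where $J$ is smooth of genus one and meets $P$ in a set $X$ of $g$ nodes, such that $E|_P=E_P$, $S|_P\cong\OO(-1)^m$, and both $E|_J$ and $S|_J$ are semistable.
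\end{lemma}
\begin{proof}
Take a smoothing of $Z$ over a disc, which we shrink when necessary. The points $x_i$, the bundle $E_Z$, the covers $Z_n$ and $Z_m$, and the line bundles $L$ and $L'$ all extend over the disc. Extend the identifications $E_Z|_{x_i}=E_P|_{z_i}$ along the sections $x_i$. By Lemma \ref{polygon}(a) and base change, the map $V\to H^0(E_Z)$ extends in such a way that its values along these sections are constant.

Let $J$ be a nearby smooth fiber and $E_J$ the bundle on it. Then $V$ generates $E_J$, with a kernel $S_J$, and $H^1(E_J(-X))=0$. By semicontinuity, each of $E_J$ and $S_J$ becomes acyclic after pullback to a connected \'etale cover and twisting by a line bundle. An acyclic bundle is semistable, because a subbundle of larger slope would have positive Euler characteristic. So the pullbacks are semistable, and therefore so are $E_J$ and $S_J$.

Now identify $x_i$ with $z_i$ and glue $E_J$ to $E_P$, together with the sections coming from $V$. The curve has genus $g$ and the bundle $E$ has degree $\ell+m=d$. The sequence $0\to E_J(-X)\to E\to E_P\to0$ gives $H^1(E)=0$.
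\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the system of Lemma \ref{model}. Let $F$ be trivial on $P$, and let $F|_J$ be a general degree zero twist of a semistable bundle of the given rank and degree. Since $(S\otimes F)|_P$ is acyclic, $S\otimes F$ has the same cohomology as $(S\otimes F)|_J(-X)$. The latter is a general twist of a semistable bundle on $J$, so it has natural cohomology. Apply Lemma \ref{irr}.
\end{proof}

\begin{corollary}\label{subspace}
In the situation of Theorem \ref{main}, the map $V\otimes H^0(F)\to H^0(E\otimes F)$ has maximal rank.
\end{corollary}
\begin{proof}
Its kernel is $H^0(S\otimes F)$ and its cokernel embeds in $H^1(S\otimes F)$.
\end{proof}

The curve $P\cup J$ also provides the freedom needed for the induction in Section 3. Let $n\ge2$, $k=n-1$ and $U=(\CC^k)^h$. Distinct smooth points $y_1,\dots,y_h$ and surjections $b_i:E|_{y_i}\to\CC^k$ define an evaluation map
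\[\varepsilon:H^0(E)\to U,\qquad s\mapsto\bigl(b_i(s(y_i))\bigr)_i.\]
We write $E^-$ for the kernel of the corresponding map from $E$ to a skyscraper sheaf.

\begin{definition}
A type \emph{interpolates at $h$ points} if the morphism sending $(C,E,\sigma,y_i,b_i)$ to $\varepsilon\sigma\in\Hom(V,U)$ is dominant.
\end{definition}

\begin{proposition}\label{interp}
Let $(g,n,d,N)$ be admissible, with $n\ge2$, and let $m=N-n$ and $h\ge1$. The type interpolates at $h$ points in each of the following cases.
\begin{itemize}
\item[$\mathrm{(a)}$] $h=1$ or $m=0$.
\item[$\mathrm{(b)}$] $g,m\ge1$, either $d\ge N+m$ or $g=m=1$, and $kh+2\le n(d+1)/m$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Since $d\ge ng$, we may take for $E$ a sum of general line bundles of degrees at least $g$, and choose $\sigma$ so that $V$ generates $E$ at general points. If $m=0$, then $V\cong E|_{y_i}$ and it suffices to vary the $b_i$. If $h=1$, then $\varepsilon\sigma$ is surjective, and its orbit under $\GL(V)$ is dense.

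(b) It suffices to find a generated system, with points $y_i$ and maps $b_i$, such that
\begin{equation}\label{van}
H^1(S^*\otimes E^-)=0.
\end{equation}
Indeed, such a system is a morphism from $C$ to the Grassmannian of $n$-dimensional quotients of $V$, and the tangent bundle pulls back to $S^*\otimes E$. By \eqref{van}, the space of morphisms is smooth at this point, and its tangent space $H^0(S^*\otimes E)$ maps onto $\bigoplus_i\Hom(S|_{y_i},\CC^k)$. This is the quotient of $\Hom(V,U)$ by the directions obtained by varying the $b_i$. So the differential of $\varepsilon\sigma$ is surjective.

We first prove the following claim. \emph{Let $G$ and $E$ be bundles on a smooth curve of genus one, with $E$ of rank $n$ and $G\otimes E$ semistable of slope at least $u$, where $u$ is a positive integer. If $kh'\le nu$, then $H^1(G\otimes E^-)=0$ for $h'$ general pairs $(y_i,b_i)$.}

Consider the towers $E=E_0\supset\dots\supset E_{h'}$ in which $E_i$ is the kernel of a surjection from $E_{i-1}$ onto a skyscraper sheaf $\CC^k$ at a point $y_i$. They form an irreducible family, whose general member has distinct points and ends in $E^-$. For a general point $y$ we have $H^1(G\otimes E(-uy))=0$. Trivialize $E$ near $y$, and raise the required orders of vanishing of the $n$ coordinates at $y$ in cyclic order, $k$ coordinates at each step. This gives a tower with $E_{h'}\supset E(-uy)$, so $H^1(G\otimes E_{h'})=0$. The claim follows by semicontinuity.

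Put $t=\lfloor d/m\rfloor$. Since $(d+1)/m\le t+1$, we have $kh+2\le n(t+1)$, or equivalently $k(h-2)\le n(t-1)$.

Suppose that $g=m=1$. A semistable $E$ on a smooth curve has slope greater than one, so it is globally generated, and $n+1$ general sections generate it. Then $S^*=\det E$, and $S^*\otimes E$ is semistable of slope greater than $t+1$. The claim with $u=t+1$ gives \eqref{van}.

Suppose that $d\ge N+m$, so that $t\ge2$. Use the system of Lemma \ref{model}, with $\min(h,2)$ of the points on $P$ and the rest on $J$. On $P$ the bundle $S^*\otimes E^-$ contains $E_P(-1)^m$ with torsion quotient, so it has no $H^1$. On $J$ the bundle $(S^*\otimes E)|_J(-X)$ is semistable of slope
\[\ell/m+\ell/n-g\ge\ell/m\ge t-1.\]
The claim with $u=t-1$ shows that $(S^*\otimes E^-)|_J(-X)$ has no $H^1$. These two vanishings imply \eqref{van}.
\end{proof}

\section{Determinant Maps and Curves in Grassmannians}

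Every system has a determinant map $\psi:\bigwedge^nV\to H^0(\det E)$. Call the system \emph{good} if $H^1(\det E)=0$ and $\psi$ has maximal rank. This is an open condition. For a good system the target of $\psi$ has dimension
\[\nu=d+1-g.\]
With $k=n-1$ as before, the inequality $d\ge N+n(g-1)$ reads $\nu\ge N+k(g-1)$.

\begin{theorem}\label{det}
Let $N\ge n\ge1$, and suppose that $(g,n,d,N)$ is admissible, or that $g=0$ and $d\ge0$. Then a general system of this type is good.
\end{theorem}

For the inductive step assume $N>n\ge2$, and set
\[M=N-1,\qquad m=M-n,\qquad p=\binom Mn,\qquad q=\binom Mk.\]
Write $V=V'\oplus\CC v$, so that $\bigwedge^nV=\bigwedge^nV'\oplus\bigwedge^kV'$ has dimension $p+q$. We use one curve for each summand and join the two by lines.

Let $(C',E',\sigma')$ be a system of type $(g',n,d',M)$ on a smooth curve, with $h\ge1$ points $y_i$ and surjections $b_i$ defining $\varepsilon:H^0(E')\to U$. Let $(D,F,\tau)$ be a system of type $(0,k,e,M)$ on $D=\PP^1$. Choose distinct points $x_1,\dots,x_h\in D$ and identify each $F|_{x_i}$ with $\CC^k$. Let $\rho:H^0(F)\to U$ be the evaluation map. Denote the determinant maps of the two systems by $\psi'$ and $\psi''$.

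\begin{lemma}\label{glue}
Suppose that
\begin{equation}\label{match}
\varepsilon\sigma'=\rho\tau\qquad\text{and}\qquad\Img\varepsilon+\Img\rho=U.
\end{equation}
Then there is a system of type $(g'+h-1,\,n,\,d'+e+h,\,N)$ for which $H^i(\det E)=H^i(\det E')\oplus H^i(\det F)$, $i=0,1$, and $\psi=\psi'\oplus\psi''$.
\end{lemma}
\begin{proof}
Form $C$ by joining $y_i\in C'$ to $x_i\in D$ with a projective line $R_i$, for each $i$. Let $E$ be $E'$ on $C'$, $F\oplus\OO$ on $D$, and $\OO^k\oplus\OO(1)$ on $R_i$. At $x_i$ glue summand by summand. At $y_i$ glue by an isomorphism $E'|_{y_i}\to\CC^k\oplus\CC$ with first component $b_i$. The genus and degree are as stated.

Consider the exact sequence
\[0\to\bigoplus_iE|_{R_i}(-x_i-y_i)\to E\to E'\oplus(F\oplus\OO_D)\to0.\]
The first term is a sum of bundles $\OO(-2)^k\oplus\OO(-1)$. It has no sections and its $H^1$ is $U$. The connecting map sends $(s',s'',\lambda)$ to $\varepsilon(s')-\rho(s'')$, up to sign. By \eqref{match} we get $H^1(E)=0$, and we may define
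\[\sigma(u)=(\sigma'(u),\tau(u),0)\quad\text{for }u\in V',\qquad\sigma(v)=(0,0,1).\]

Since $\det E$ has degree one on $R_i$, the analogous sequence for $\det E$ has an acyclic first term. This gives the assertion on cohomology. An element of $\bigwedge^nV'$ is mapped by $\psi'$ on $C'$, and to zero on $D$ because $F$ has rank $n-1$. An element of $\bigwedge^kV'\wedge v$ is mapped to zero on $C'$, and by $\psi''$ on $D$.
\end{proof}

Two integers govern whether \eqref{match} can be arranged:
\begin{gather*}
j=h^0(E')-M=d'-n(g'-1)-M,\\
c=\dim U-h^0(F)=k(h-1)-e.
\end{gather*}

\begin{lemma}\label{matching}
Let $(g',n,d',M)$ be admissible and interpolate at $h$ points, and let $e\ge0$. Suppose that
\begin{equation}\label{cond}
c\le0,\qquad\text{or}\qquad 0<c\le j<k\ \text{ and }\ e+k\ge M.
\end{equation}
If the general systems of types $(g',n,d',M)$ and $(0,k,e,M)$ are good, then \eqref{match} can be satisfied by two good systems.
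\end{lemma}
\begin{proof}
Let $F$ be the general bundle of rank $k$ and degree $e$ on $D$, so that the degrees of its summands differ by at most one. Then $(D,F,\tau)$ is good for general $\tau$, and $\rho$ has maximal rank. Choose $(C',E',\sigma',y_i,b_i)$ general. The system is good, and $\phi=\varepsilon\sigma'$ is a general element of $\Hom(V',U)$. If $c\le0$, then $\rho$ is surjective, so $\phi=\rho\tau$ with $\tau$ general, and we are done.

Let $c>0$. Then $F=\OO(h-1)^{k-c}\oplus\OO(h-2)^c$, and $\rho$ is injective with image $H$ of codimension $c$. Each summand $\CC^k$ of $U$ maps onto $U/H$, because $H^1(F(1-h))=0$. The subspaces of codimension $c$ with this property form a single dense orbit of $\Gamma=\GL_k(\CC)^h$.

Let $I$ be the variety of pairs $(\phi',H')$, where $H'\subset U$ has codimension $c$ and $\phi'\in\Hom(V',H')$. It is irreducible. The pairs $(\gamma\rho\tau,\gamma H)$, with $\gamma\in\Gamma$ and $(D,F,\tau)$ good, contain a dense open subset of $I$. Since $\dim H'=e+k\ge M$, the projection $I\to\Hom(V',U)$ is surjective, and its fibers are Grassmannians. Hence, for a general $H'$ containing the image of our general $\phi$, we can write
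\[(\phi,H')=(\gamma\rho\tau,\gamma H)\]
with $(D,F,\tau)$ good.

Every bundle of rank $n$ and degree $d'-kh$ occurs as $E'^-$ for some $E'$, $y_i$, $b_i$, and such data form an irreducible family. So in our general choice $E'^-$ has natural cohomology, and $\varepsilon$ has maximal rank. Thus
\[\dim\Img\varepsilon=\min(M+j,\ e+k+c)\ge M+c.\]
It follows that $\Img\varepsilon+H'=U$ for a general $H'\supset\Img\phi$. Replacing $(b_i)$ by $\gamma^{-1}(b_i)$ gives \eqref{match}.
\end{proof}

It remains to distribute the genus and the degree between the two curves.

\begin{lemma}\label{numbers}
Let $(g,n,d,N)$ be admissible, with $N>n\ge2$, and suppose that $g=0$ or $\nu<p+q+k$. Then there are integers $g',e\ge0$, $h\ge1$ and $d'$, with $g=g'+h-1$ and $d=d'+e+h$, such that:
\begin{itemize}
\item[$\mathrm{(a)}$] $(g',n,d',M)$ is admissible and interpolates at $h$ points;
\item[$\mathrm{(b)}$] the number $\nu'=d'+1-g'$ equals $p$, or else $\nu'<p$ and $e+1\le q$;
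\item[$\mathrm{(c)}$] condition \eqref{cond} holds.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $\nu'=\min(\nu-1,p)$ and $e=\nu-1-\nu'$. Let $g'$ be the largest integer not exceeding $g$ with $M+k(g'-1)\le\nu'$. Both $\nu-1$ and $p$ are at least $M-k$, so $g'\ge0$. Put $h=g-g'+1$ and $d'=\nu'+g'-1$. Then $d=d'+e+h$ and
\[j=\nu'-M-k(g'-1)\ge0,\]
so $(g',n,d',M)$ is admissible. Part (b) holds, since $e=0$ if $\nu'<p$. If $h=1$, then $c=-e\le0$, and Proposition \ref{interp}(a) completes the proof.

Let $h\ge2$. As $\nu-1\ge M+k(g-1)$, we must have $\nu'=p$, and the same inequality gives $c\le j$. The maximality of $g'$ gives $j<k$. Since $g\ge1$, we have $e\le q+k-2$. Hence
\begin{equation}\label{bound}
kh+2=e+k+c+2\le q+3k-1.
\end{equation}

We check interpolation. For $m=0$ use Proposition \ref{interp}(a). If $m\ge1$, then $p\ge M$, so $g'\ge1$. If $m=1$, then $p=M$ and $g'=1$. If $m\ge2$, then $d'\ge p\ge\binom M2\ge2M-2\ge M+m$. Moreover $np=(m+1)q$, so
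\[n(d'+1)/m=q+(q+ng')/m.\]
By \eqref{bound} and Proposition \ref{interp}(b), it suffices to show that $q+ng'\ge(3k-1)m$.
\begin{itemize}
\item If $k=1$, then $g'=\binom{m+1}2\ge m$ and $n=2$.
\item If $k=2$, then $q-5m=(m-2)(m-3)/2\ge0$.
\item If $k\ge3$, then $q/m=\binom{k+m+1}k/m$ is nondecreasing in $m$, because $km\ge m+2$. At $m=1$ it equals $\binom{k+2}2\ge3k-1$.
\end{itemize}
This proves (a). Part (c) holds as well, unless $c>0$ and $e+k<M$.

In that remaining case replace $(d',e)$ by $(d'-c,\,e+c)$. Then $j$ becomes $j-c\ge0$ and $c$ becomes zero, so the new type is admissible and (c) holds. In the following estimates $d'$, $e$, $c$ and $j$ keep their old values. Part (b) holds because $e+c+1\le e+k<M\le q$. Since $0<j<k$ and $j\equiv p-M\pmod k$, we have $n\ge3$ and $m\ge2$. Using $c\le n-2$ and $p\ge\binom M2=\binom m2+mn+\binom n2$, we get
\[d'-c\ge\binom m2+mn+2\ge2m+n=M+m.\]
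Consequently
\[\frac{n(d'-c+1)}m\ge n^2+\frac{n(m-1)}2\ge2n+m-1=M+k\ge kh+2.\]
So Proposition \ref{interp}(b) applies to the new type too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
We use induction on $N$ and, for fixed $N$, on $g$. By Lemma \ref{irr} it suffices to find one good system.

If $g=0$ and $N>d+n$, the induction hypothesis applies to a subspace of $V$ of dimension $d+n$. As $\binom{d+n}n\ge d+1$, the map $\psi$ is already surjective on that subspace. So we may assume the type admissible. If $n=1$, then $\psi=\sigma$ is injective for a general system. If $N=n$, take a sum of $n$ general line bundles of degrees at least $g$, with a nonzero section of each. Then $\psi$ is nonzero on a one-dimensional space. In both cases $\det E$ is a general line bundle of degree at least $g$. So assume $N>n\ge2$.

Suppose that $g\ge1$ and $\nu\ge p+q+k$. By induction there is a good system of type $(g-1,n,d-n,N)$ on a smooth curve. Its determinant map is injective, as the target has dimension $\nu-k\ge p+q$. Attach a projective line at two points and extend the bundle over it as $\OO(1)^n$. Sections extend uniquely. Both $H^1(E)$ and $H^1(\det E)$ remain zero, because $\OO(-1)^n$ and $\OO(n-2)$ have no $H^1$. The determinant map remains injective, so we have a good system of the required type.

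Otherwise choose $g'$, $d'$, $e$ and $h$ by Lemma \ref{numbers}. The general systems of types $(g',n,d',M)$ and $(0,k,e,M)$ are good by induction. Lemmas \ref{matching} and \ref{glue} give a system of type $(g,n,d,N)$ with $H^1(\det E)=0$ and $\psi=\psi'\oplus\psi''$, where both summands have maximal rank. By Lemma \ref{numbers}(b), either $\psi'$ is bijective or both summands are surjective. Hence $\psi$ has maximal rank.
\end{proof}

\section{Corollaries and Examples}

We now pass to complete spaces of sections, starting with the question raised in \cite{T}.

\begin{corollary}\label{teix}
Let $C$ be a general curve of genus $g\ge2$ and let $E$ be a general stable bundle of rank $n$ and degree $d$. Then $\psi:\bigwedge^nH^0(E)\to H^0(\det E)$ has maximal rank. For $d\ge ng$ its rank is
\[\min\left\{\binom{d-n(g-1)}n,\ d+1-g\right\}.\]
\end{corollary}
\begin{proof}
If $d<ng$, then $h^0(E)<n$ and the source is zero. Otherwise apply Theorem \ref{det} with $N=d-n(g-1)$, for which a general $\sigma$ is an isomorphism.
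\end{proof}

In rank two, $\psi$ is therefore injective exactly for $d\le(4g-1+\sqrt{8g+1})/2$, which is the range left open in \cite{T}. In the degrees $d=n(g-1+a)$ considered in \cite{BV}, it is injective exactly when $(n-1)(g-1)\ge\binom{an}n-an$.

\begin{corollary}\label{mult}
Let $C$ be a general curve of genus $g\ge2$ and let $E$ and $F$ be general stable bundles of any ranks and degrees. The map
\[\Phi:H^0(E)\otimes H^0(F)\to H^0(E\otimes F)\]
fails to have maximal rank if and only if $g=2$, $\mu(E)>3$, $\mu(F)>3$ and $\mu(E)+\mu(F)<7$.
\end{corollary}
\begin{proof}
Let $n$ and $s$ be the ranks of $E$ and $F$, and put $\alpha=\mu(E)-g$ and $\beta=\mu(F)-g$. We may assume $\alpha\le\beta$.

If $\alpha\le0$, then $H^0(E)\otimes\OO_C\to E$ is injective, and hence so is $\Phi$. Indeed $H^0(E)=0$ for $\alpha\le-1$, and for $-1<\alpha\le0$ we may specialize $E$ to a sum of general line bundles of degrees $g-1$ and $g$.

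Let $\alpha>0$. Then $E$, $F$ and $E\otimes F$ have no $H^1$, and Riemann--Roch gives
\begin{equation}\label{index}
h^0(E)h^0(F)-h^0(E\otimes F)=ns(\alpha\beta-g).
\end{equation}
Put $N=h^0(E)=n(\alpha+1)$. If $\alpha\le g-1$, then $\deg E\ge2N-n$, and Corollary \ref{subspace} applies. So assume $\beta\ge\alpha>g-1$.

Suppose that $g\ge3$. Let $E_0$ be general of rank $n$ and slope $2g-1$. The multiplication map of $E_0$ and $F$ is surjective by the previous case and \eqref{index}, because $(g-1)\beta>(g-1)^2\ge g$. Choose a bundle $E_1\supset E_0$ with the rank and degree of $E$, and let $Q$ be the torsion sheaf $E_1/E_0$. The map $H^0(E_1)\to H^0(Q)$ is surjective. So is $H^0(Q)\otimes H^0(F)\to H^0(Q\otimes F)$, since $F$ is stable of slope greater than $2g-1$ and thus globally generated. Hence the multiplication map of $E_1$ and $F$ is surjective. As $E_1$ and $E_1\otimes F$ have no $H^1$, surjectivity passes to the general $E$.

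Suppose that $g=2$, so that both slopes exceed $3$. Let $K$ be the canonical bundle, $\pi:C\to\PP^1$ the canonical double cover, and $\iota$ its involution. Since $H^1(E\otimes K^{-1})=0$, the bundle $\pi_*E$ is globally generated, with evaluation kernel $\OO(-1)^{N-2n}$. The kernel of $\pi^*\pi_*E\to E$ is $\iota^*E\otimes K^{-3}$, as the ramification divisor belongs to $|3K|$. The kernel bundle $S$ of $E$ therefore fits in an exact sequence
\[0\to(K^{-1})^{\oplus(N-2n)}\to S\to\iota^*E\otimes K^{-3}\to0.\]
Here $N>2n$, $H^0(F\otimes K^{-1})\ne0$ and $H^1(F\otimes K^{-1})=0$. So $\Phi$ is not injective, and its cokernel is
\[H^1(S\otimes F)=H^1(\iota^*E\otimes K^{-3}\otimes F).\]
By Hirschowitz's lemma, the tensor product of two general stable bundles on a curve of genus at least two has natural cohomology; see \cite[Theorem 1.2]{RT}. The cokernel thus has dimension $ns\max\{0,\,7-\mu(E)-\mu(F)\}$.
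\end{proof}

\begin{example}
Corollary \ref{teix} does not extend to all curves. Let $\pi:C\to\PP^1$ be hyperelliptic of genus $g\ge12$, let $A=\pi^*\OO(1)$, and let $E$ be general of rank $2$ and degree $2g+6$. Then $E\otimes A^{-2}$ is acyclic, so $\pi_*E\cong\OO(1)^4$ and
\[H^0(E)=H^0(E\otimes A^{-1})\otimes H^0(A).\]
Thus $\psi$ factors through $\bigwedge^2H^0(E\otimes A^{-1})\otimes H^0(\PP^1,\OO(2))$, which has dimension $18$. Its source has dimension $28$ and its target has dimension $g+7\ge19$, so it is neither injective nor surjective.
\end{example}

\begin{example}
The bound $d\ge2N-n$ in Theorem \ref{main} cannot be lowered by one. On a curve of genus two, let $E$ be general of rank $2$ and degree $7$, and let $V=H^0(E)$. Then $N=5$ and $d=2N-n-1$. If $F$ is general of rank $3$ and degree $10$, then $\Phi$ is a map between spaces of dimension $35$, and the proof of Corollary \ref{mult} shows that its rank is $34$. Hence $h^0(S\otimes F)=h^1(S\otimes F)=1$.
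\end{example}

\end{document}
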